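\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}

\title[Clines without dominance]{Rare but restless: arbitrary dynamics in a
migration--selection model without dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the classical reaction--diffusion model for a cline, alleles diffuse at the
same rate and their fitnesses depend on position only. With two alleles and no
dominance, one equilibrium attracts every polymorphic state. We show that no such
convergence theorem holds with more alleles. In every smooth bounded habitat of
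dimension at least two, three alleles suffice to reproduce any smooth flow on any
closed manifold, up to an arbitrarily small error, on an asymptotically stable
invariant manifold. In every habitat, intervals included, three alleles can have
arbitrarily many stable clines or arbitrarily many stable cycles. With seven
alleles, stable cycles occur under arbitrarily weak selection. The proofs rest on
a reduction, valid when all alleles but one are rare, to a Lotka--Volterra network
whose coefficients can be prescribed.
\end{abstract}

\keywords{clines, migration--selection, multiple alleles, invariant manifolds}
\subjclass[2020]{35K57, 37L25, 92D10}

\maketitle

\section{Introduction}

When different alleles are favored in different places, migration and selection
can balance and maintain a spatial profile of allele frequencies, called a cline.
The simplest setting is a single locus without dominance. It also describes a
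haploid population. In the absence of migration its dynamics are trivial, since at
each point the fittest allele takes over.

With two alleles, migration does not complicate the picture much. Outside the
neutral case, all solutions in which both alleles are present converge to one and
the same equilibrium \cite{Fleming,Henry,LN02}. The known examples with several
diallelic clines use dominance (\textit{e.g.}, \cite{Sovrano}).

The multiallelic problem was studied by Lou and Nagylaki \cite{LN02,LN04,LN06}.
They gave conditions for the loss and the protection of alleles and for the
existence of an equilibrium containing all of them. They proved that, without
dominance, the allele with the largest average fitness is fixed when migration is
strong enough. They also found that, with three alleles, an equilibrium containing
only two of them can change stability arbitrarily many times as the migration rate
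varies. Global stability of spatially homogeneous equilibria is treated in
\cite{HofbauerSu}. We refer to \cite{NL08,LNN} for surveys and lists of open
problems, and to \cite{Burger} for discrete habitats. To the best of our knowledge,
two basic questions have remained open for three or more alleles without dominance.
Is a stable cline unique? Do the allele frequencies always converge?

We answer both questions negatively, with the smallest possible number of alleles
and in every habitat. In dimension at least two we show much more: three alleles
can display any structurally stable dynamics.

Our statements follow the method of realization of vector fields introduced by
Pol\'{a}\v{c}ik \cite{Polacik,DancerPolacik}. Two other ideas are borrowed. The
reduction of a parabolic problem to ordinary differential equations, one for each
of several weakly connected compartments, is classical for dumbbell domains
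\cite{HaleVegas,Morita}. The use of many fast variables to approximate a prescribed
nonlinearity comes from network models \cite{VR}. Here neither the domain, nor the
diffusion, nor the nonlinearity can be chosen. The compartments and their
interactions must all be produced by two selection coefficients.

\subsection{The model}
We use the following notations:
\begin{itemize}
\item the habitat $\Omega\subset\R^N$, $N\geq1$, is a bounded connected open set
with smooth boundary;
\item there are $n+1$ alleles, numbered $0,\dots,n$, and $p_i(t,x)$ is the
frequency of the allele $i$, so that $p_i\geq0$ and $\sum_ip_i=1$;
\item $s_i\in C^\infty(\Ob)$ is the selection coefficient of the allele $i$,
measured in units of the migration rate.
\end{itemize}
The biological assumptions are the usual ones:
\begin{enumerate}[label=(A\arabic*)]
\item mating is random, and there is neither mutation nor genetic drift;
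\item the genotype $ij$ has fitness $s_i(x)+s_j(x)$ (no dominance);
\item migration is homogeneous, isotropic and independent of the genotype, and
nobody crosses $\partial\Omega$.
\end{enumerate}
They lead to the system
\begin{equation}\label{sys}
\partial_tp_i=\Delta p_i+p_i\Big(s_i-\sum_{j=0}^ns_jp_j\Big)\ \text{ in }\Omega,
\qquad\partial_\nu p_i=0\ \text{ on }\partial\Omega .
\end{equation}
It defines a semiflow on the continuous maps from $\Ob$ to the simplex, with the
uniform norm $\|\cdot\|$. A state is \emph{internal} if all the $p_i$ are positive
on $\Ob$.

Let $X$ be a smooth vector field on a closed Riemannian manifold $M$, which need
not be connected, and let $\eta>0$. We say that \eqref{sys} \emph{realizes $(M,X)$
within $\eta$} if there are a $C^1$ embedding $P$ of $M$ into the internal states,
a number $\tau>0$ and a $C^1$ vector field $\widetilde X$ on $M$ such that:
\begin{enumerate}
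\item $\|\widetilde X-X\|_{C^1}<\eta$;
\item $t\mapsto P(m(\tau t))$ solves \eqref{sys} for every integral curve $m$ of
$\widetilde X$;
\item $P(M)$ is asymptotically stable, that is, Lyapunov stable and attracting a
neighborhood.
\end{enumerate}

\subsection{Results}

\subsubsection{Arbitrary dynamics}
The first result says that, apart from the small error $\eta$, the model puts no
restriction on the dynamics.

\begin{thm}\label{thm:universal}
Assume $N\geq2$ and $n=2$. For every $(M,X)$ and every $\eta>0$, there exist
selection coefficients such that \eqref{sys} realizes $(M,X)$ within $\eta$.

If $N=1$, the same holds with $n=d+1$ whenever $M$ embeds smoothly in $\R^d$.
\end{thm}

For instance, let $X$ generate the geodesic flow of a closed hyperbolic surface.
This flow is structurally stable. Hence three alleles can have an attractor on
which the dynamics are orbit equivalent to it, and in particular have positive
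topological entropy.

\subsubsection{Multistability and cycles in every habitat}
Most clines are modeled on an interval. Three alleles are still enough there to
destroy both uniqueness and convergence.

\begin{thm}\label{thm:interval}
Assume $N\geq1$ and $n=2$, and let $k\geq1$. There exist selection coefficients
such that \eqref{sys} has at least $k$ asymptotically stable internal equilibria.
There also exist selection coefficients such that it has at least $k$
asymptotically stable internal periodic orbits that are not equilibria.
\end{thm}

\subsubsection{Weak selection}
The coefficients used for these two theorems are large. With more alleles they can
be as small as we wish. Normal attraction is defined in
Subsection~\ref{sub:models}.

\begin{thm}\label{thm:weak}
Let $\rho\in\R^d$ and $B\in\R^{d\times d}$. Let $M\subset(0,\infty)^d$ be a closed,
smooth, normally attracting invariant manifold of the Lotka--Volterra system
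\begin{equation}\label{LV}
x_a'=x_a\Big(\rho_a-\sum_{b=1}^dB_{ab}x_b\Big),\qquad a=1,\dots,d,
\end{equation}
and let $X$ be the induced vector field. Assume $N\geq1$ and $n=2d$. For every
$\eta>0$ and $r\in\mathbb N$, there exist selection coefficients with
$\max_i\|s_i\|_{C^r}<\eta$ such that \eqref{sys} realizes $(M,X)$ within $\eta$.
\end{thm}

Three-species Lotka--Volterra systems can have a hyperbolic stable limit cycle,
born in a supercritical Hopf bifurcation \cite{CPC,HofbauerSo}. Seven alleles can
therefore cycle stably under arbitrarily weak selection.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} reduces \eqref{sys} to a finite network.
Section~\ref{sec:proofs} shows how to prescribe this network and proves the three
theorems. Section~\ref{sec:discussion} discusses their scope. The invariant
manifold theorems that we use are stated in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

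\subsection{Finite-dimensional models}\label{sub:models}
The construction passes through several systems of ordinary differential equations.
We first isolate the property that is handed from one to the next.

Let $F$ be a $C^1$ vector field on an open subset of $\R^m$, with flow $\Phi^t$.
A closed invariant $C^1$ submanifold $\mathcal M$ is \emph{normally attracting} if
there is $T>0$ such that, at every point of $\mathcal M$,
\[
\big|D\Phi^T|_{\R^m/T\mathcal M}\big|\cdot
\max\Big(1,\big|(D\Phi^T|_{T\mathcal M})^{-1}\big|\Big)\leq\tfrac12 .
\]
We call $F$ an \emph{$\eta$-model} of $(M,X)$ if there are a $C^1$ embedding
$\iota:M\to\R^m$ with normally attracting invariant image, a smooth map $\pi$ from
a neighborhood of $\iota(M)$ to $M$ with $\pi\circ\iota=\mathrm{id}$, and $\tau>0$,
such that
\[
\widetilde X=\tau^{-1}(D\pi\,F)\circ\iota
\quad\text{satisfies}\quad\|\widetilde X-X\|_{C^1}<\eta .
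\]
The flow on $\iota(M)$ is then conjugate by $\iota$ to that of $\tau\widetilde X$.
The model is \emph{positive} if $\iota(M)\subset(0,\infty)^m$. Being an
$\eta$-model is unaffected by smooth changes of variables and by multiplication by
a positive constant.

\begin{lem}\label{lem:models}
\begin{enumerate}
\item If $F$ is an $\eta$-model, then so is every vector field that is sufficiently
$C^1$-close to $F$ near $\iota(M)$. The new embedding is close to $\iota$.
\item Consider a system $z'=F(z,y,\zeta)$, $\zeta y'=G(z,y,\zeta)$, smooth up to
$\zeta=0$. Assume that $G(z,h(z),0)=0$ for a smooth map $h$, that the eigenvalues
of $D_yG(z,h(z),0)$ have negative real parts, and that $z\mapsto F(z,h(z),0)$ is an
$\eta$-model. Then the system is an $\eta$-model for small $\zeta>0$, with an
embedding close to $(\iota,h\circ\iota)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Theorem~\ref{thm:HPS} gives an embedding $\iota'$ that is $C^1$-close to
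$\iota$. The map $\pi\circ\iota'$ is a diffeomorphism $C^1$-close to the identity,
so after reparametrization $\pi\circ\iota'=\mathrm{id}$. The formula for
$\widetilde X$ is continuous with respect to $F$ and $\iota$ in the $C^1$ topology.

(2) Apply (1) to the reduced vector field on the graph given by
Theorem~\ref{thm:Fenichel}, and compose $\pi$ with $(z,y)\mapsto z$. The linearized
flow along the resulting manifold preserves the tangent spaces of the graph. Its
rates on them are bounded as $\zeta\to0$, whereas it contracts the quotient at a
rate of order $1/\zeta$. So the manifold is normally attracting in the whole space.
\end{proof}

\subsection{Wells and their slow modes}\label{sub:wells}
In this subsection we consider a single allele. A \emph{family of wells} is either
the single set $\Omega$, called a full well, or a finite nonempty collection of
connected open sets $U_a$ with smooth boundaries, whose closures are pairwise
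disjoint and contained in $\Omega$.

A \emph{profile} of a full well is a positive function $\psi_a\in C^\infty(\Ob)$
that is constant near $\partial\Omega$. A profile of any other well is a function
$\psi_a\in C^\infty(\Ob)$ that is positive in $U_a$, vanishes elsewhere, and equals
$e^{-1/\dd}$ in $U_a$ near $\partial U_a$. Here $\dd$ is the distance to
$\partial U_a$. The \emph{mass} of the well is $m_a=\int\psi_a^2$.

Let $D=\Omega\setminus\bigcup_a\overline{U_a}$. Let $h_b^0$ be the function that
equals $\delta_{ab}$ on each $\overline{U_a}$, is harmonic in $D$ and satisfies the
Neumann condition on $\partial\Omega$. Fix a smooth partition of unity $(\chi_a)$
such that $\chi_a=1$ near $\overline{U_a}$ and each $\chi_a$ is constant near
$\partial\Omega$. With $\nu$ the exterior normal of $D$, we define
\begin{equation}\label{K}
K_{ab}=\frac1{m_a}\int_\Omega h_b^0\,\Delta\chi_a
=-\frac1{m_a}\int_{\partial U_a}\partial_\nu h_b^0 .
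\end{equation}
For a full well, $h_a^0=\chi_a=1$ and $K_{aa}=0$. The numbers $m_aK_{ab}$ do not
depend on the profiles. By Hopf's lemma, $K_{ab}\geq0$ for $a\neq b$, and the
inequality is strict if some component of $D$ touches both wells.

For $\eps\in(0,1)$, set
\[
\varphi=\eps+\sum_a\psi_a,\qquad
Lv=\varphi^{-2}\operatorname{div}(\varphi^2\nabla v),
\]
with the Neumann condition. The operator $L$ generates an analytic semigroup of
positive contractions on $C(\Ob)$, and it is self-adjoint and nonpositive in
$L^2(\varphi^2dx)$. Define
\[
h_a=\eps(\eps-L)^{-1}\chi_a,\qquad
m_a^\eps=\int\varphi^2\chi_a,\qquad
\ell_a(v)=\frac1{m_a^\eps}\int\varphi^2\chi_av .
\]
Each $\ell_a$ is a probability measure, and $m_a^\eps\to m_a$ as $\eps\to0$.
Below, constants may depend on the wells and the profiles, but never on $\eps$.

\begin{lem}\label{lem:slow}
We have $h_a\geq0$, $\sum_ah_a=1$ and $\|Lh_a\|\leq\eps$. As $\eps\to0$,
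$h_a\to h_a^0$ in $L^2(\Omega)$ and $\ell_a(h_b)\to\delta_{ab}$. For $v$ in the
domain of $L$,
\begin{equation}\label{flux}
\ell_a(Lv)=\frac{\eps^2}{m_a^\eps}\int v\,\Delta\chi_a .
\end{equation}
\end{lem}

\begin{proof}
The first assertions follow from the maximum principle and from
$Lh_a=\eps(h_a-\chi_a)$. Since $\varphi=\eps$ on the support of $\nabla\chi_a$,
two integrations by parts give \eqref{flux}. The function $h_a$ minimizes
\[
h\mapsto\int\varphi^2|\nabla h|^2+\eps\int\varphi^2(h-\chi_a)^2,
\]
and the value at $h=\chi_a$ is $O(\eps^2)$. Since $\varphi\geq\eps$, the family
$h_a$ is bounded in $H^1(\Omega)$. Moreover
$\int\psi_b^2(h_a-\delta_{ab})^2=O(\eps)$, and $\Delta h_a=O(\eps)$ in $D$. Every
weak limit is therefore $h_a^0$, and the convergence is strong in $L^2$. Finally
$\varphi^2\chi_a\to\psi_a^2$ uniformly, whence $\ell_a(h_b)\to\delta_{ab}$.
\end{proof}

The next lemma says that all other modes decay in the uniform norm, at a rate that
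does not degenerate with $\eps$.

\begin{lem}\label{lem:mixing}
There exists $T>0$ such that, for all small $\eps$,
$\|e^{TL}v\|\leq\frac14\|v\|$ whenever $\ell_a(v)=0$ for all $a$.
\end{lem}

\begin{proof}
Let $\|v\|\leq1$ and $v(t)=e^{tL}v$. We first assume that the wells are not full.

\emph{Step 1: a barrier.} Let $q_0$ solve $-\Delta q_0=2$ in $D$, with $q_0=0$ on
each $\partial U_a$ and $\partial_\nu q_0=0$ on $\partial\Omega$. Extend it smoothly
to $\Ob$. By Hopf's lemma and continuity, there is a small $\dd_0>0$ such that, in
the collars $U_a\cap\{\dd\leq\dd_0\}$,
\[
-\Delta q_0\geq1,\qquad\nabla q_0\cdot\nabla\dd\leq0,\qquad\psi_a=e^{-1/\dd}.
\]
In these collars $\nabla\varphi$ is a nonnegative multiple of $\nabla\dd$, and in
$D$ it vanishes. Hence $Lq_0\leq-1$ outside the compact cores
$C_a=U_a\cap\{\dd\geq\dd_0\}$. Adding a constant to $q_0$, we get a function $q$
with $1\leq q\leq q_1$ for some constant $q_1$. Then $qe^{-t/q_1}$ is a
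supersolution of $\partial_t-L$ outside the cores, for every $\eps$.

\emph{Step 2: the cores.} Choose smooth connected open sets
$O_a\Subset U_a$ containing $C_a$, so large that $\ell_a$ gives them measure at
least $1-\frac1{64}$ for small $\eps$. Near $\overline{O_a}$ the coefficients of $L$
are bounded in $C^\infty$, so $|\nabla v(t)|\leq C$ in $O_a$ for $t\geq1$. By the
spectral theorem, $\int\varphi^2|\nabla v(t)|^2\leq C/t$. The Poincar\'e inequality
in $O_a$ and the Lipschitz bound then yield a time $T_1$, independent of $\eps$ and
$v$, after which the oscillation of $v(t)$ on each $O_a$ is at most $\frac1{16}$.
Consequently
\[
|v(t)-\ell_a(v(t))|\leq\tfrac1{16}+\tfrac1{32}\quad\text{on }C_a
\text{ for }t\geq T_1 .
\]
Fix $T>T_1$ with $q_1e^{-(T-T_1)/q_1}\leq\frac18$. By \eqref{flux},
$|\ell_a(v(t))|\leq C\eps^2T\leq\frac1{32}$ on $[0,T]$ if $\eps$ is small. Thus
$|v(t)|\leq\frac18$ on the cores for $t\in[T_1,T]$.

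\emph{Step 3: conclusion.} Outside the cores, the comparison principle gives
$|v(t)|\leq\frac18+qe^{-(t-T_1)/q_1}$ on $[T_1,T]$. Hence $\|v(T)\|\leq\frac14$.

For a full well, Step 2 applies with $O_a=C_a=\Omega$ and estimates up to the
boundary, and no barrier is needed.
\end{proof}

\subsection{Rare alleles: Lotka--Volterra regime}
We now give each allele $i\in\{1,\dots,n\}$ its own family of wells and profiles,
indexed by a set $\mathcal A_i$. The sets $\mathcal A_i$ are disjoint, but wells of
different alleles may overlap. We write $\varphi_i$ and $L_i$ for the corresponding
objects, and we set $K_{ab}=0$ when $a$ and $b$ belong to different alleles. Define
\begin{equation}\label{Q}
Q_{ab}=\frac1{m_a}\int\nabla(\psi_a^2)\cdot\nabla\psi_b .
\end{equation}
This matrix is not symmetric in general, and this will be the source of all the
nontrivial dynamics. Given numbers $\rho_a$ and a matrix $B$, consider the network
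\begin{equation}\label{net}
V_a'=\sum_bK_{ab}V_b+V_a\Big(\rho_a-\sum_bB_{ab}V_b\Big).
\end{equation}

\begin{prop}\label{prop:reduction}
Let $\mu>0$ and assume that \eqref{net} with $B=\mu Q$ is a positive $\eta$-model
of $(M,X)$. Then, for all small $\eps$, the system \eqref{sys} with
\begin{equation}\label{s}
s_0=0,\qquad s_i=-\frac{\Delta\varphi_i}{\varphi_i}+\eps^2r_i,
\qquad r_i=\sum_{a\in\mathcal A_i}\rho_a\chi_a\qquad(1\leq i\leq n)
\end{equation}
realizes $(M,X)$ within $\eta$.
\end{prop}

\begin{proof}
Write $p_i=\eps^2\mu\varphi_iv_i$ for $i\geq1$ and $p_0=1-\sum_{i\geq1}p_i$.
As $\varphi_i$ is constant near $\partial\Omega$, the system \eqref{sys} becomes
\[
\partial_tv_i=L_iv_i+\eps^2\mathcal N_i(v),\qquad
\mathcal N_i(v)=v_i\Big(r_i+\mu\sum_{j=1}^n
(\Delta\varphi_j-\eps^2r_j\varphi_j)v_j\Big),
\]
with Neumann conditions. Although $s_i$ is singular in the limit,
$\Delta\varphi_j=\sum_{b\in\mathcal A_j}\Delta\psi_b$ does not depend on $\eps$.
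So $\mathcal N$ is a quadratic polynomial on $C(\Ob)^n$ with uniformly bounded
coefficients.

Let $L=\bigoplus_iL_i$. Let $(HV)_i=\sum_{a\in\mathcal A_i}V_ah_a$, and let
$\ell(v)$ be the vector with entries $\ell_a(v_i)$, $a\in\mathcal A_i$. By
Lemma~\ref{lem:slow}, the matrix $\Gamma=\ell H$ tends to the identity. Hence
$\Pi=H\Gamma^{-1}\ell$ is a uniformly bounded projection, with kernel $W=\ker\ell$.

By \eqref{flux}, $\Pi L$ extends to a bounded operator of norm $O(\eps^2)$. The
operator $L-\Pi L$ thus generates an analytic semigroup, which leaves $W$ invariant
and differs from $e^{tL}$ by $O(\eps^2)$ on bounded time intervals. Let $A$ be its
restriction to $W$. Lemma~\ref{lem:mixing}, iterated for each allele, gives
$C_0,c>0$ such that
\[
\|e^{tA}\|\leq C_0e^{-ct}\quad\text{for all $t\geq0$ and all small $\eps$}.
\]

Decompose $v=HV+\hat v$ with $\hat v\in W$. Then
\[
V'=\eps^2f^\eps(V,\hat v),\qquad\partial_t\hat v=A\hat v+g^\eps(V,\hat v),
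\]
where
\[
f^\eps=\Gamma^{-1}\big(\eps^{-2}\ell(Lv)+\ell(\mathcal N(v))\big),\qquad
g^\eps=(1-\Pi)\big(LHV+\eps^2\mathcal N(v)\big),
\]
and $\eps^{-2}\ell(Lv)$ stands for the bounded linear map given by \eqref{flux}.
On bounded sets, $f^\eps=O(1)$ and $g^\eps=O(\eps)$ in $C^2$.

Let us compute the limit of the polynomial $f^\eps(V,0)$. By Lemma~\ref{lem:slow}
and \eqref{K}, the first term tends to $KV$. For the second term, recall that
$\varphi_i^2\chi_a\to\psi_a^2$, and that $(HV)_j\to V_b$ in measure on $U_b$ for
$b\in\mathcal A_j$, with a uniform bound. Therefore
\[
\ell_a(\mathcal N_i(HV))\to
V_a\Big(\rho_a+\frac\mu{m_a}\sum_bV_b\int\psi_a^2\Delta\psi_b\Big)
=V_a\Big(\rho_a-\mu\sum_bQ_{ab}V_b\Big).
\]
So the coefficients of $f^\eps(V,0)$ converge to those of the network.

Multiply $f^\eps$ and $g^\eps$ by a fixed smooth cut-off function of $V$, equal to
$1$ on an open ball containing $\iota(M)$. Theorem~\ref{thm:Henry} gives an
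invariant graph $\hat v=\sigma^\eps(V)$ with $\|\sigma^\eps\|_{C^1}=O(\eps)$. In the
time variable $\eps^2t$, the flow on this graph is generated by
$f^\eps(V,\sigma^\eps(V))$, which converges in $C^1$ on the ball to the vector field
of the network. By Lemma~\ref{lem:models}, it is a positive $\eta$-model for small
$\eps$, with an embedding $\iota^\eps\to\iota$.

Define $P(m)$ by $v=H\iota^\eps(m)+\sigma^\eps(\iota^\eps(m))$. Since $h_a\geq0$ and
$\sum_{a\in\mathcal A_i}h_a=1$, we have
$v_i\geq\min_a\iota_a^\eps(m)-O(\eps)>0$. Also $p_0=1-O(\eps^2)>0$. So $P(m)$ is
internal. The set $P(M)$ is asymptotically stable within the graph by
Theorem~\ref{thm:HPS}. It is then asymptotically stable in the whole space by the
last assertion of Theorem~\ref{thm:Henry}. Nearby solutions never see the cut-off,
so they solve \eqref{sys}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Prescribing the interactions}
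In this subsection and the next one, no well is full. We call a matrix $B$
\emph{admissible} if $B_{aa}\geq0$ for all $a$, and $B_{ab}=0$ whenever
$U_a\cap U_b=\emptyset$. These are essentially the only constraints on $\mu Q$.
The idea is to let two profiles oscillate together at a place where one of them is
much smaller than the other. This creates an interaction in one direction only.

\begin{lem}\label{lem:gadget}
Fix the wells, some profiles with masses $m_a$, and an admissible matrix $B$. There
exist new profiles and $\mu>0$ such that the new masses are arbitrarily close to
$m_a$ and $\mu Q$ is arbitrarily close to $B$.
\end{lem}

\begin{proof}
For each ordered pair $(a,b)$ with $U_a\cap U_b\neq\emptyset$, including $a=b$,
choose a ball $O_{ab}$. We take them so small that the balls with doubled radii are
pairwise disjoint and compactly contained in the respective sets $U_a\cap U_b$.

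Let $\beta\in(0,1)$. Modify the profiles inside the doubled balls, by smooth convex
interpolation, so that $\psi_a=1$ on $O_{ab}$ and, if $b\neq a$, $\psi_b=\beta$ on
$O_{ab}$. If the balls are small, the masses change as little as we wish, uniformly
in $\beta$.

Take $\theta_{ab}\in C_c^\infty(O_{ab})$ with $\int\theta_{ab}^2=2$, and set
$\theta^k_{ab}=k^{-1}\theta_{ab}\sin(kx_1)$. As $k\to\infty$, these functions tend
to $0$ uniformly, their gradients are bounded and tend weakly to $0$, and
$\int|\nabla\theta^k_{ab}|^2\to1$. Let $G>0$. For $a\neq b$, add
\[
\sqrt G\,\beta^{1/4}\theta^k_{ab}\ \text{ to }\psi_a,\qquad
\tfrac12\sqrt G\,m_aB_{ab}\,\beta^{-1/4}\theta^k_{ab}\ \text{ to }\psi_b .
\]
Add also $(Gm_aB_{aa}/2)^{1/2}\theta^k_{aa}$ to $\psi_a$. For large $k$ the results
are still profiles, and the effect on the masses tends to $0$.

Consider the integrals $I_{ab}=2\int\psi_a\nabla\psi_a\cdot\nabla\psi_b$, which are
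the numerators in \eqref{Q}. As $k\to\infty$, the terms containing exactly one
oscillating gradient tend to $0$. For $a\neq b$, the oscillations in $O_{ab}$ add
in the limit
\[
Gm_aB_{ab}\ \text{ to }I_{ab},\qquad
G\beta m_aB_{ab}\ \text{ to }I_{ba},\qquad
2G\beta^{1/2}\ \text{ to }I_{aa},\qquad
\tfrac12G\beta^{1/2}m_a^2B_{ab}^2\ \text{ to }I_{bb},
\]
and nothing to the other integrals. The oscillation in $O_{aa}$ adds $Gm_aB_{aa}$ to
$I_{aa}$. Hence, for all $a$ and $b$,
\[
\lim_{k\to\infty}G^{-1}I_{ab}=m_aB_{ab}+O(\beta^{1/2})+G^{-1}I^0_{ab},
\]
where $I^0_{ab}$ does not depend on $G$. It remains to choose, in this order, the
balls small, $\beta$ small, $G$ large and $k$ large, and to set $\mu=1/G$.
\end{proof}

Since $m_aK_{ab}$ does not depend on the profiles, Lemma~\ref{lem:gadget},
Lemma~\ref{lem:models}(1) and Proposition~\ref{prop:reduction} have the following
consequence.

\begin{prop}\label{prop:network}
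If \eqref{net} is a positive $\eta$-model of $(M,X)$ for some wells and profiles,
some $\rho$ and some admissible $B$, then there are selection coefficients such that
\eqref{sys} realizes $(M,X)$ within $\eta$.
\end{prop}

\subsection{Prescribing the nonlinearities}
The isolated positive equilibria of a Lotka--Volterra system solve a linear
equation, so there is at most one. To get more we use the linear term $KV$. A well
in which the allele declines, but which is fed by a neighboring well, responds to
the other alleles as a rational function of their frequencies.

\begin{prop}\label{prop:Kolmogorov}
Let $Y$ be a positive $\eta$-model of $(M,X)$ of one of the following forms, with
smooth functions $g_j$:
\begin{enumerate}[label=(\alph*)]
\item $z_j'=z_jg_j(z_1,\dots,z_d)$ for $j=1,\dots,d$, and either $n=d+1$, or $n=2$
and $N\geq2$;
\item $z_1'=z_1(g_1(z_1)-w)$, $w'=w(z_1-1)$, and $n=2$.
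\end{enumerate}
Then there are selection coefficients such that \eqref{sys} realizes $(M,X)$ within
$\eta$.
\end{prop}

\begin{proof}
We treat both cases together. In case (b) we set $d=1$, and in case (a) everything
involving $w$ is to be omitted.

\emph{Step 1: rational approximation.} On a compact cube in $(0,\infty)^d$, the
functions $z\mapsto(1+\gamma\cdot z)^{-1}$ with $\gamma\in[0,\infty)^d$ span a
dense subspace of $C^1$. Indeed their one-sided derivatives with respect to $\gamma$
at $\gamma=0$ are $C^1$ limits of finite differences, and they give all the
monomials. By Lemma~\ref{lem:models}(1), we may assume that
\[
g_j(z)=\sum_{l=1}^J\frac{c_{jl}}{1+\gamma_l\cdot z},\qquad
c_{jl}\in\R,\quad\gamma_l\in[0,\infty)^d .
\]

\emph{Step 2: the wells.} We use one well for each variable $z_j$, carried by the
alleles $1,\dots,n-1$. The allele $n$ carries $J$ wells called \emph{sinks}, some
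wells called \emph{reservoirs}, and one well for $w$. We require that:
\begin{itemize}
\item each well $z_j$ meets each sink, and the well $w$;
\item each sink touches a component of the set $D$ of the allele $n$ that also
touches a reservoir.
\end{itemize}
If $n=d+1$, which includes case (b), give each of the alleles $1,\dots,d$ the same
ball as its only well. Place disjoint small balls inside it for the allele $n$. If
$N=1$, put a reservoir next to each sink. If $N\geq2$, one reservoir is enough,
since $D$ is connected.

If $n=2$ and $N\geq2$, work in a cube contained in $\Omega$. The wells $z_j$ are $d$
disjoint thin ellipsoids parallel to the first axis. The sinks are $J$ disjoint thin
ellipsoids parallel to the second axis, each crossing all the former. The reservoir
is a ball disjoint from the sinks. Again $D$ is connected.

Fix any profiles. This fixes $K$. Indexing sinks by $l$ and reservoirs by $e$, we
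have $k_l=\sum_eK_{le}>0$.

\emph{Step 3: fast variables.} Consider the system
\begin{equation}\label{fast}
\begin{aligned}
z_j'&=z_j\Big(\sum_lc_{jl}y_l-w\Big),&\qquad w'&=w(z_1-1),\\
y_l'&=R\Big(\sum_e\frac{K_{le}}{k_l}x_e-y_l(1+\gamma_l\cdot z)\Big),&
x_e'&=Rx_e(1-x_e).
\end{aligned}
\end{equation}
For fixed $z$, the second line has the equilibrium $x_e=1$,
$y_l=(1+\gamma_l\cdot z)^{-1}$. Its Jacobian there is triangular, with negative
diagonal entries. Substituting this equilibrium in the first line gives $Y$. By
Lemma~\ref{lem:models}(2), we can fix $R$ so large that \eqref{fast} is a positive
$\eta$-model.

\emph{Step 4: the network.} For $\vartheta>1$, set
\[
V_j=z_j,\qquad V_w=\vartheta^{-1/2}w,\qquad
V_l=\frac{k_l}{R\vartheta}\,y_l,\qquad V_e=x_e .
\]
Choose in \eqref{net}
\begin{gather*}
\rho_w=-\vartheta,\qquad\rho_l=-\vartheta R,\qquad\rho_e=\vartheta R,\qquad
B_{ee}=\vartheta R,\\
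B_{jl}=-\frac{\vartheta^2Rc_{jl}}{k_l},\qquad B_{lj}=\vartheta R(\gamma_l)_j,\qquad
B_{1w}=\vartheta^{3/2},\qquad B_{w1}=-\vartheta,
\end{gather*}
and let all other entries be zero. The matrix $B$ is admissible by Step 2.

In the variables $(z,w,y,x)$ and the time $\vartheta t$, the terms containing $\rho$
and $B$ are exactly those of \eqref{fast}. The terms $K_{le}V_e$ give the sum over
$e$ in the equation for $y_l$. Every other term of $KV$ becomes linear with a
coefficient $O(\vartheta^{-1/2})$. So the network converges to \eqref{fast} in
$C^1_{\mathrm{loc}}$ as $\vartheta\to\infty$, and it is a positive $\eta$-model for
large $\vartheta$. Proposition~\ref{prop:network} concludes.
\end{proof}

\subsection{Main proofs}
We repeatedly use the following observation. If $M\subset\R^d$ is a smooth normally
attracting invariant manifold of $Y$, then $Y$ is an $\eta$-model of $(M,Y|_M)$ for
every $\eta>0$. It suffices to take for $\pi$ the nearest point projection.

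\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Embed $M$ in $(0,\infty)^d$, with nearest point projection $\pi$. Near $M$, set
\[
Y(z)=X(\pi(z))-\Lambda(z-\pi(z)),
\]
and extend $Y$ smoothly to the orthant. The manifold $M$ is invariant, $Y|_M=X$, and
the linearized flow contracts the normal bundle at the rate $\Lambda$. The
tangential rates do not depend on $\Lambda$, so $M$ is normally attracting for large
$\Lambda$. Apply Proposition~\ref{prop:Kolmogorov}(a) with $g_j=Y_j/z_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
For the equilibria, apply Proposition~\ref{prop:Kolmogorov}(a) with $d=1$. Choose
$g_1$ with $k$ positive zeros at which $g_1'<0$, and let $M$ be the set of these
zeros.

For the periodic orbits, consider the predator--prey system
\begin{equation}\label{pp}
z'=z\big(1+\omega g(z)-w\big),\qquad w'=w(z-1).
\end{equation}
The function $E=z-\log z+w-\log w$ satisfies $E'=\omega(z-1)g(z)$. For $\omega=0$,
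each level set $\{E=h\}$, $h>2$, is a periodic orbit. The maximum $z(h)>1$ of $z$ on
it increases with $h$. For small $\omega$, the return map on the half-line
$\{w=1,\ z>1\}$ reads
\[
h\mapsto h+\omega I(h)+O(\omega^2)\ \text{ in }C^1_{\mathrm{loc}},\qquad
I(h)=\oint_{E=h}(z-1)g(z)\,dt .
\]
Fix $2<h_1<\dots<h_{2k}$ and put $z(h_0)=1$. A nonzero nonnegative smooth function
supported in $(z(h_{j-1}),z(h_j))$ contributes positively to $I(h_j)$, and not at
all to $I(h_i)$ for $i<j$. Choosing coefficients one after the other, we find a
linear combination $g$ of such functions with $(-1)^{j+1}I(h_j)>0$ for all $j$.

By Sard's theorem, the function $h\mapsto I(h)/\oint_{E=h}(z-1)^2dt$ has arbitrarily
small regular values $c$. Replacing $g$ by $g-c(z-1)$ keeps the signs and makes all
the zeros of $I$ simple. Each interval $(h_{2j-1},h_{2j})$ then contains a zero with
$I'<0$. For small $\omega>0$, the system \eqref{pp} thus has $k$ hyperbolic stable
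cycles.

Let $M$ be their union and $X$ the induced vector field. Apply
Proposition~\ref{prop:Kolmogorov}(b) with $\eta$ so small that $\widetilde X$ cannot
vanish. Each component of $P(M)$ is then an asymptotically stable periodic orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Each species $a$ of \eqref{LV} is represented by two alleles $a+$ and $a-$, each
with a full well. In particular $K=0$.

Choose $u_1,\dots,u_d\in C_c^\infty(\Omega)$ supported in disjoint balls, each odd
under a reflection of its ball, with $\int|\nabla u_a|^2=1$. Then $\int u_a=0$ and
$\int\nabla(u_a^2)\cdot\nabla u_a=0$. Let $\kappa>0$ be small and
$\bar m_a=\int(1\pm\kappa u_a)^2$, which does not depend on the sign. The $2d$
functions $u_a$, $u_a^2$ are linearly independent and compactly supported. So there
are $\xi_1,\dots,\xi_d$ in their span such that
\[
\int\nabla u_a\cdot\nabla\xi_b=0,\qquad
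\int\nabla(u_a^2)\cdot\nabla\xi_b=\frac{\bar m_aB_{ab}}{2\kappa^2}.
\]
For small $\zeta>0$, take
\[
\psi_{a\pm}=1\pm\kappa u_a+\zeta\xi_a,\qquad\rho_{a\pm}=\zeta\rho_a,\qquad\mu=1 .
\]
We have
\[
\sum_{b,\pm}V_{b\pm}\nabla\psi_{b\pm}
=\sum_b\big(\kappa(V_{b+}-V_{b-})\nabla u_b+\zeta(V_{b+}+V_{b-})\nabla\xi_b\big)
\]
and
\[
\int\nabla(1\pm\kappa u_a)^2\cdot\nabla u_b=\pm2\kappa\delta_{ab},\qquad
\int\nabla(1\pm\kappa u_a)^2\cdot\nabla\xi_b=\tfrac12\bar m_aB_{ab}.
\]
Hence the network with interaction matrix $Q$ is
\[
\frac{V_{a\pm}'}{V_{a\pm}}=\mp\frac{2\kappa^2}{\bar m_a}(V_{a+}-V_{a-})
+\zeta\Big(\rho_a-\sum_bB_{ab}\frac{V_{b+}+V_{b-}}2+E_{a\pm}(V,\zeta)\Big).
\]
Here $E_{a\pm}$ is linear in $V$ and smooth in $\zeta$, and it vanishes when
$\zeta=0$ and $V_{b+}=V_{b-}$ for all $b$.

Use the time $\zeta t$ and the variables $x_a=\sqrt{V_{a+}V_{a-}}$,
$y_a=\log(V_{a+}/V_{a-})$. We get
\begin{align*}
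x_a'&=x_a\Big(\rho_a-\sum_bB_{ab}x_b\cosh\frac{y_b}2+\frac{E_{a+}+E_{a-}}2\Big),\\
\zeta y_a'&=-\frac{8\kappa^2}{\bar m_a}\,x_a\sinh\frac{y_a}2+\zeta(E_{a+}-E_{a-}).
\end{align*}
Lemma~\ref{lem:models}(2) applies with $h=0$, and the reduced system is \eqref{LV}.
So the network is a positive $\eta$-model for small $\zeta$, and
Proposition~\ref{prop:reduction} applies.

By \eqref{s}, $\|s_{a\pm}\|_{C^r}\leq C(\kappa+\zeta\|\xi_a\|_{C^{r+2}}+\eps^2)$.
This is smaller than $\eta$ if $\kappa$, then $\zeta$, then $\eps$ are chosen small
enough.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{On the number of alleles}
By the diallelic theory recalled in the introduction, the number three is optimal in
Theorem~\ref{thm:interval} and in the first part of Theorem~\ref{thm:universal}. The
assumption $N\geq2$ is used only to let each of $d$ disjoint wells cross each of $J$
disjoint wells, which intervals cannot do. We do not know whether three alleles
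realize every flow on an interval. We do not claim that the number of alleles in
Theorem~\ref{thm:weak} is optimal.

\subsection{On strong and weak migration}
It is customary to replace $s_i$ by $\lambda s_i$, where $\lambda$ is the ratio of
selection to migration. For fixed coefficients such that one allele has strictly the
largest spatial average, that allele is fixed when $\lambda$ is small
\cite{LN04,LN06}. Theorem~\ref{thm:weak} shows that convergence cannot be guaranteed
by any threshold on $\lambda$ that depends only on the habitat, the number of
alleles and a $C^r$ norm of the coefficients. Our results say nothing about the
limit $\lambda\to\infty$ with fixed coefficients.

\subsection{On biological implications}
Cycles and chaos at a single locus need neither dominance, nor frequency-dependent
fitness, nor a changing environment, nor differences in dispersal. They arise here
because an allele modifies the local mean fitness according to its own spatial
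distribution, and the resulting effects \eqref{Q} are not reciprocal.

The examples are nevertheless finely tuned. All alleles but one are rare, the
dynamics are slow, and the attraction that we prove is local. They rule out a
general convergence theorem, but they do not indicate how common such behavior is in
natural environments.

\appendix
\section{Invariant manifold theorems}\label{app}
We state the three classical results used above.

\begin{thm}[\cite{Fenichel71,HPS}]\label{thm:HPS}
A closed normally attracting invariant $C^1$ submanifold of a $C^1$ vector field is
asymptotically stable. Every vector field that is sufficiently $C^1$-close near it
has a normally attracting invariant $C^1$ submanifold, which converges to the
original one in $C^1$ as the perturbation tends to zero.
\end{thm}

\begin{thm}[\cite{Fenichel79}]\label{thm:Fenichel}
Let $z'=F(z,y,\zeta)$, $\zeta y'=G(z,y,\zeta)$ be smooth up to $\zeta=0$. Assume
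that $G(z,h(z),0)=0$ for a smooth map $h$ and that the eigenvalues of
$D_yG(z,h(z),0)$ have negative real parts, for $z$ near a compact set. Then, for
small $\zeta>0$, there is a locally invariant graph $y=h_\zeta(z)$ over a fixed
neighborhood of this set, and $h_\zeta\to h$ in $C^1$. The linearized flow contracts
the normal bundle of the graph at a rate at least $c/\zeta$, with $c>0$.
\end{thm}

\begin{thm}[{\cite[Section 6.1]{Henry}}]\label{thm:Henry}
Given $C_0,c>0$, there exist $\theta_0,C>0$ with the following property. Let $A$
generate an analytic semigroup on a Banach space $W$, with
$\|e^{tA}\|\leq C_0e^{-ct}$. Let $f$ and $g$ be maps from
$\R^m\times\{\|\hat v\|<1\}$ to $\R^m$ and $W$, with $C^2$ norms at most
$\theta\leq\theta_0$. Then the system
\[
V'=f(V,\hat v),\qquad\hat v'=A\hat v+g(V,\hat v)
\]
has an invariant graph $\hat v=\sigma(V)$ with $\|\sigma\|_{C^1}\leq C\theta$. Every
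solution with $\|\hat v(0)\|\leq1/C$ is global, and its distance at time $t\geq0$ to
some solution on the graph is at most $Ce^{-ct/2}\|\hat v(0)-\sigma(V(0))\|$.
\end{thm}

\end{document}
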